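\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cp}{\circ_{\varphi}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}[1][Proof]{\bigskip\noindent\textit{#1.} }

\begin{document}

\begin{center}
\textbf{Beurling moving averages without uniformity, and Bloom's problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract.} The dichotomy theorem of Bingham and Ostaszewski for Beurling moving averages assumes that the auxiliary function $\varphi$ is self-equivarying, that is, that $\varphi(x+t\varphi(x))/\varphi(x)$ converges locally uniformly in $t$. We show that pointwise convergence suffices, and determine exactly when it implies uniformity. For $\varphi$ with the Baire property it always does, even if a positive limit is only assumed on a non-meagre Baire set on each side of the origin. For measurable $\varphi$ there is one exceptional case, and we show in ZFC that it occurs. In particular, continuity in Bloom's theorem of 1976 can be weakened to the Baire property, but not to measurability.

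\bigskip

\begin{center}
\textsc{CONTENTS}
\end{center}

{\small 1. Introduction}

{\small 2. Affine pairs}

{\small 3. Dichotomy without uniformity}

{\small 4. Quantifier weakening}

{\small 5. Uniform Convergence Theorem}

{\small 6. Trees, algebraic independence}

{\small 7. Failure of category-measure duality}

{\small References}

\section{Introduction}

This paper takes up the study of Beurling moving averages by Bingham and Ostaszewski [BinO2], which builds on [BinO1], [Ost] and is continued in [BinO3,4]. Our reference for classical regular variation is [BinGT], cited as BGT.

For a self-map $\varphi$ of $\R_+:=(0,\infty)$ and a real function $h$, write
\[
x\cp t:=x+t\varphi(x),\quad \eta_x(t):=\frac{\varphi(x\cp t)}{\varphi(x)},\quad \Delta_t^\varphi h(x):=h(x\cp t)-h(x).
\]
Limits are taken as $x\to\infty$. Functions on $\R_+$ are given the value $1$ elsewhere; nothing depends on this choice. For $\rho\geq0$ the \textit{Popa group} is
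\[
\G=\G_+^\rho:=\{t:1+\rho t>0\},\qquad s\circ_\rho t:=s+t(1+\rho s).
\]
It is mapped isomorphically onto $(\R,+)$ by $\tau_\rho(t):=\rho^{-1}\log(1+\rho t)$, where $\tau_0(t):=t$. Our basic hypothesis is the \textit{pointwise} condition
\begin{equation}
x\cp t\to\infty\quad\text{and}\quad\eta_x(t)\to\eta(t)\in(0,\infty)\qquad(t\in S). \tag{$P_S$}
\end{equation}
The first requirement is mild. It is trivial for $t\geq0$, and holds for $t<0$ once $x\cp t'$ is eventually positive for some $t'<t$.

If $(P_\R)$ holds with $\eta\equiv1$, which forces $\varphi(x)=o(x)$, then $\varphi$ is \textit{Beurling slowly varying}, $\varphi\in BSV$. If $(P_\G)$ holds and
\begin{equation}
\eta_x(t)\to1+\rho t\quad\text{locally uniformly in }t\in\G, \tag{$SE$}
\end{equation}
then $\varphi$ is \textit{self-equivarying}, $\varphi\in SE$; for $\rho=0$ it is \textit{self-neglecting}, $\varphi\in SN$. (In [BinO2] the condition is imposed for $t\geq0$ and then extended to $\G$; we use the extended form.) With `Baire' meaning `having the Baire property', the dichotomy theorem of [BinO2] reads as follows.

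\head{Theorem BO} ([BinO2, Th. 5]). \textit{Let $\varphi\in SE$ and let $h$ be Baire. If $\Delta_t^\varphi h$ has a finite limit $K(t)$ for $t$ in a non-meagre Baire subset of $\G$, then it has one for all $t\in\G$, and $K$ is a homomorphism; for $\rho>0$, $K(t)=c\log(1+\rho t)$.}

\bigskip

Uniformity in $(SE)$ is a standing hypothesis there and in [BinO3,4]. In Karamata's theory the corresponding uniformity is a theorem, for Baire and measurable functions alike. Bloom [Blo] proved that a \textit{continuous} $\varphi\in BSV$ is self-neglecting. Whether continuity can be replaced by measurability or the Baire property is the question we call \textit{Bloom's problem}; see BGT \S2.11 and [Kor, IV.11]. Positive answers are known under side conditions: monotonicity or the Darboux property in [BinO1], with counterparts for $SE$ in [Ost, Th. 4]. The problem is recorded as open in the 2022 survey [Bin, \S2].

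We first remove uniformity from the hypotheses of Theorem BO, allowing also the general denominators of [BinO2, \S9] (Theorem 1). We then obtain a dichotomy for $\varphi$ itself, which is our main result (Theorems 4 and 5). Let $\varphi$ be Baire/measurable, and let $(P_S)$ hold with $S$ non-meagre/non-null on both sides of $0$. Then $\eta(t)=1+\rho t$ for some $\rho\geq0$, and:

\smallskip
\noindent(i) in the Baire case, $\varphi\in SE$;

\noindent(ii) in the measurable case, $\varphi\in SE$ if $\rho>0$, while for $\rho=0$ this holds iff $1/\varphi$ is locally integrable on some half-line;

\noindent(iii) there is a measurable $\varphi\in BSV$ which is not self-neglecting.

\smallskip
\noindent So Bloom's problem has a positive answer for category and a negative answer for measure. The example in (iii) is constructed in \S\S6,7, which do not depend on \S\S2--5.

\section{Affine pairs}

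In statements about `Baire/measurable' objects one alternative is chosen throughout. \textit{Negligible} means meagre/null accordingly, and \textit{quasi all} or \textit{quasi everywhere} (q.e.) means off a negligible set. Sets called \textit{non-negligible}, and the set $S$, are understood to be Baire/measurable. We use the following classical fact (cf. BGT \S1.1).

\head{Theorem SP (Steinhaus, Piccard).} \textit{For non-negligible $E,F\subseteq\R$, the set of $b$ with $(E+b)\cap F$ non-negligible is open and non-empty.}

\bigskip

Two consequences will recur. First, the additive semigroup generated by a non-negligible set contains an interval, and so a half-line. Second is the \textit{zero-one law}: if $f$ is Baire/measurable on $E$, and for each $b$ in a dense set $f(t+b)=f(t)$ q.e. on $E\cap(E-b)$, then $f$ is q.e. constant. For this, apply Theorem SP to the sets $\{f<r\}$ and $\{f>r\}$.

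Let $\mathrm{Aff}$ be the group of increasing affine maps of $\R$, with its usual topology. Write $a'$ for the slope of $a$, and $T_b$ for translation by $b$. The next result is a functional form of the Affine Two-sets Lemma [BinO1, Lemma 2].

\head{Lemma 1.} \textit{Let $f_n$ be Baire/measurable with $f_n\to f$ q.e. on $E$, and let $a_n\to a$ in $\mathrm{Aff}$. Then along some subsequence $f_n(a_nt)\to f(at)$ for quasi all $t\in a^{-1}E$.}

\pf If $M$ is Baire/measurable, then along some subsequence quasi all $t\in a^{-1}M$ have $a_nt\in M$ for all large $n$. In the Baire case this is because $M$ is open modulo a meagre set. In the measurable case it is because $\mathbf 1_M\circ a_n\to\mathbf 1_M\circ a$ locally in $L_1$. By diagonalization one subsequence serves for all the sets
\[
M(V,k):=\{u:f_n(u)\in V\text{ for all }n\geq k\},
\]
with $V$ a rational open interval. If $f_n(at)\to f(at)\in V$, then $at\in M(V,k)$ for some $k$. So, for $t$ off a negligible set, $f_n(a_nt)\in V$ eventually along the subsequence. $\square$

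\head{Definitions.} Put $\alpha_x(t):=x\cp t$. The position of $y$ relative to $x$ is described by
\[
a=\alpha_x^{-1}\alpha_y:\quad t\mapsto\frac{y-x}{\varphi(x)}+\frac{\varphi(y)}{\varphi(x)}\,t,
\]
for which
\begin{equation}
x\cp(at)=y\cp t,\qquad\eta_x(at)=a'\,\eta_y(t). \label{rel}
\end{equation}
Call sequences $(x_n,y_n)$ an $a$\textit{-pair} if both are \textit{divergent}, i.e. tend to $+\infty$, and $\alpha_{x_n}^{-1}\alpha_{y_n}\to a\in\mathrm{Aff}$. Under $(P_S)$ put
\[
A_s(t):=s+\eta(s)t\qquad(s\in S).
\]
Let $\Sigma$ be the semigroup with identity generated by the $A_s$, and let $N$ be the closure in $\mathrm{Aff}$ of $\Sigma^{-1}\Sigma=\{P^{-1}Q:P,Q\in\Sigma\}$. Note that
\begin{equation}
N^{-1}=N,\qquad P^{-1}NQ\subseteq N\quad(P,Q\in\Sigma). \label{N}
\end{equation}

\head{Proposition 1} (Arithmetic of pairs).

\noindent(i) \textit{If $(x_n,y_n)$ is an $a$-pair and $(y_n,z_n)$ is a $b$-pair, then $(y_n,x_n)$ is an $a^{-1}$-pair and $(x_n,z_n)$ is an $ab$-pair.}

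\noindent(ii) \textit{Under $(P_S)$, for each $P\in\Sigma$ every divergent sequence is the first member of a $P$-pair.}

\noindent(iii) \textit{If also $\varphi$ is Baire/measurable, then so is $\eta$, and for each $a\in N$}
\begin{equation}
\eta(at)=a'\,\eta(t)\qquad\text{for quasi all }t\in S\cap a^{-1}S. \tag{$C$}
\end{equation}

\pf (i) follows from continuity of the group operations. For (ii), note that $(x_n,x_n\cp s)$ is an $A_s$-pair, and iterate using (i). As for (iii), $\eta$ is a sequential limit of Baire/measurable functions. By (i) and (ii) an $a$-pair exists for every $a\in\Sigma^{-1}\Sigma$, and so by a diagonal choice for every $a\in N$. Apply Lemma 1 to (\ref{rel}) along such a pair. $\square$

\section{Dichotomy without uniformity}

Put $H_\gamma(u):=(e^{\gamma u}-1)/\gamma$, with $H_0(u):=u$. Theorem BO is contained in the case $w\equiv1$ of the next result, and $w=\varphi$ gives Beurling moving averages proper. No regularity is required of $\varphi$.

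\head{Theorem 1 (Pointwise Dichotomy Theorem).} \textit{Let $\varphi$ satisfy $(P_\G)$ with $\eta(t)=1+\rho t$, $\rho\geq0$, and let $h$ and $w>0$ be Baire/measurable. Suppose that $w(x\cp t)/w(x)$ has a limit in $(0,\infty)$, and that $\Delta_t^\varphi h(x)/w(x)$ has a finite limit, each for $t$ in a non-negligible subset of $\G$. Then for some $c,\gamma\in\R$ and all $t\in\G$,}
\[
\frac{w(x\cp t)}{w(x)}\to e^{\gamma\tau_\rho(t)},\qquad\frac{\Delta_t^\varphi h(x)}{w(x)}\to cH_\gamma(\tau_\rho(t)).
\]
\textit{If $\varphi\in SE$, both limits are locally uniform.}

\pf Here $A_u(t)=u\circ_\rho t$. Assume for the moment that, for some $\gamma$,
\begin{equation}
w(y_n)/w(x_n)\to g(u):=e^{\gamma\tau_\rho(u)}\quad\text{for all $u\in\G$ and all $A_u$-pairs.} \tag{$G$}
\end{equation}
Put $D(x,y):=(h(y)-h(x))/w(x)$, so that
\begin{equation}
D(x,z)=D(x,y)+\frac{w(y)}{w(x)}D(y,z). \label{coc}
\end{equation}
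Let $\mathbb A$ be the set of $u\in\G$ for which $D(x_n,y_n)$ has one and the same finite limit $\bar K(u)$ along all $A_u$-pairs.

Suppose $u,v\in\mathbb A$, and let $(x_n,z_n)$ be an $A_{u\circ_\rho v}$-pair. With $y_n:=x_n\cp u$, Prop. 1 shows that $(x_n,y_n)$ is an $A_u$-pair and $(y_n,z_n)$ an $A_v$-pair. So by (\ref{coc}) $\mathbb A$ is a semigroup, and
\begin{equation}
\bar K(u\circ_\rho v)=\bar K(u)+g(u)\bar K(v). \label{gol}
\end{equation}

Next let $f_x(t):=D(x,x\cp t)\to K(t)$ on the non-negligible set $E\subseteq\G$. By Theorem SP, transported by $\tau_\rho$, the set $E_u:=E\cap A_u^{-1}E$ is non-negligible for all $u$ near $0$. Fix such a $u$. For an $A_u$-pair, with $a_n:=\alpha_{x_n}^{-1}\alpha_{y_n}$, (\ref{rel}) and (\ref{coc}) give
\[
D(x_n,y_n)=f_{x_n}(a_nt)-\frac{w(y_n)}{w(x_n)}f_{y_n}(t).
\]
By Lemma 1, along a subsequence this tends to $K(u\circ_\rho t)-g(u)K(t)$ for quasi all $t\in E_u$. The latter function is therefore q.e. constant on $E_u$, and the constant does not depend on the pair. Since subsequences of pairs are pairs, $u\in\mathbb A$. Thus the semigroup $\mathbb A$ contains a neighbourhood of $0$, and so $\mathbb A=\G$.

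In particular $f_x\to\bar K$ on $\G$, so $\bar K$ is Baire/measurable. If $\gamma=0$, then $\bar K\circ\tau_\rho^{-1}$ is additive by (\ref{gol}), hence linear (BGT \S1.1). If $\gamma\neq0$, interchange $u$ and $v$ in (\ref{gol}), as in BGT \S3.2, to get $\bar K(u)(g(v)-1)=\bar K(v)(g(u)-1)$. In both cases $\bar K=cH_\gamma\circ\tau_\rho$.

Now $(G)$ is trivial for $w\equiv1$. Applying what has been proved to $(\log w,1)$ in place of $(h,w)$ yields $(G)$ in general. Finally, if $\varphi\in SE$, $x_n\to\infty$ and $u_n\to u\in\G$, then $(x_n,x_n\cp u_n)$ is an $A_u$-pair. This gives local uniformity. $\square$

\section{Quantifier weakening}

We turn to $\varphi$ itself. The form $1+\rho t$ of the limit is derived in [Ost] from locally uniform convergence, by way of the Go\l\c{a}b-Schinzel equation. Here we derive it from pointwise convergence on a small set.

\head{Theorem 2 (Characterization Theorem).} \textit{Let $\varphi$ be Baire/measurable and satisfy $(P_S)$. Suppose that either}

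\noindent(a) \textit{$S\cap(-\infty,0)$ is non-negligible, or}

\noindent(b) \textit{$S$ contains quasi all of some interval $(0,\delta)$.}

\noindent\textit{Then $\eta(t)=1+\rho t$ on $S$ for some $\rho\in\R$, and in case} (a) \textit{$\rho\geq0$.}

\bigskip

The magnification argument in Step 3 below is akin to one used for self-similar sets with overlaps in [FraHOR].

\pf \textit{Step 1: $\eta\leq1$ on $S\cap(-\infty,0)$.} Suppose $t<0$ and $\eta(t)>\mu>1$. Choose $X$ so that $\varphi(y)<y/|t|$ and $\eta_y(t)>\mu$ for $y\geq X$. Then choose $X'>X$ so that $y\cp t\geq X$ for $y\geq X'$. Iterate $y\mapsto y\cp t$, starting from $x\geq X'$. The steps lengthen, so there is a first iterate $y<X'$, and $y\geq X$. Each step increases $\varphi$ by more than $(\mu-1)/|t|$ times its length. So
\[
(\mu-1)(x-X')/|t|<\varphi(y)<X'/|t|,
\]
which is false for large $x$.

\smallskip
\textit{Step 2: if $N$ contains all translations, then $\eta\equiv1$.} By $(C)$ and the zero-one law, $\eta=c$ q.e. for some $c>0$. Given $s\in S$, choose $b$ by Theorem SP so that $S\cap a^{-1}S$ is non-negligible for $a:=T_bA_s$. By (\ref{N}), $a\in N$, and $(C)$ gives $c=\eta(s)c$.

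\smallskip
\textit{Step 3: if the $A_s$ do not all commute, then $\eta\geq1$ on $S$.} Suppose that $\Sigma$ contains a contraction $A$. Maps with a common fixed point commute, so some $A_s$ moves the fixed point of $A$. Then for large $k$ the map $A_sA^k$ is a contraction in $\Sigma$ with a different fixed point.

The uncountable set $\{A_s:s\in S\}$ has a non-isolated point. So there are $a_j\in\Sigma^{-1}\Sigma$, different from the identity and converging to it. Each $a_j$ moves at least one of our two fixed points. Pass to a subsequence, rename, and replace $a_j$ by $a_j^{-1}$ where necessary. We may then assume that $A\in\Sigma$ has slope $\lambda<1$ and fixed point $p$, and that $d_j:=a_j(p)-p>0$ for all $j$. Here $d_j\to0$, and
\[
A^{-k}a_jA^k(u)=p+a_j'(u-p)+\lambda^{-k}d_j.
\]
Given $\varepsilon>0$, for large $j$ choose $k=k_j\geq0$ with $\lambda^{-k}d_j\in[\lambda\varepsilon,\varepsilon]$. A subsequential limit gives $T_b\in N$ for some $b\in[\lambda\varepsilon,\varepsilon]$.

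Now let $a=P^{-1}Q$ with $P,Q\in\Sigma$. Apply the last conclusion with $\varepsilon P'$ for $\varepsilon$. Since $P^{-1}T_bQ=T_{b/P'}\,a$, (\ref{N}) shows that
\[
T_b\,a\in N\quad\text{for some }b\in[\lambda\varepsilon,\varepsilon].
\]
By compactness of $[\lambda\varepsilon,\varepsilon]$ this extends to every $a\in N$. Iterating from the identity, we see that the closed symmetric set $\{b:T_b\in N\}$ meets every closed interval of length $\varepsilon$ in $\R_+$. As $\varepsilon$ is arbitrary, $N$ contains all translations. By Step 2, $\eta\equiv1$, so the $A_s$ commute, a contradiction.

\smallskip
\textit{Step 4: the $A_s$ commute.} Suppose not. If $\{\eta=1\}$ were non-negligible, $\Sigma$ would contain a half-line of translations and $N$ all of them, and Step 2 would give $\eta\equiv1$. So by Step 3, $\eta>1$ q.e. on $S$. In case (a) this contradicts Step 1.

In case (b) take $P,Q\in\Sigma$ with $PQ\neq QP$. Then $(QP)^{-1}PQ$ is a translation $T_d\in N$ with $d\neq0$. Conjugating by powers of an $A_s$ with $\eta(s)>1$, we find arbitrarily small non-zero translations in $N$. By $(C)$, the restriction of $\eta$ to $(0,\delta)$ is q.e. invariant under these and under their multiples. So it equals a constant $c>1$ q.e. Taking $a=A_s$ in $(C)$, with $s\in(0,\delta)$ and $\eta(s)=c$, gives $c=c^2$, a contradiction.

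\smallskip
So either $\eta\equiv1$, or some $A_s$ has a unique fixed point $p$, which is then fixed by every $A_t$. In the latter case $t+\eta(t)p=p$ on $S$, so $p\neq0$ and $\eta(t)=1-t/p$. In case (a), Step 1 gives $\rho\geq0$. $\square$

\head{Remark.} An arbitrary non-negligible set of positive $t$ is not enough. For $\varphi(x):=2^{\lfloor\log_2x\rfloor}$ one has $\eta_x(t)=2$ for all $t\in[1,2]$.

\section{Uniform Convergence Theorem}

\noindent\textbf{Theorem 3 (Uniform Convergence Theorem).} \textit{Let $\varphi$ be Baire/ measurable and satisfy $(P_S)$, with $\eta(t)=1+\rho t$ for some $\rho\in\R$ and with $S_+:=S\cap\R_+$ non-negligible. Then $\rho\geq0$ and $\varphi\in SE$ in each of the following cases:}

\noindent(i) \textit{$\rho>0$; here moreover $\varphi(x)\sim\rho x$;}

\noindent(ii) \textit{the Baire case, when $\rho=0$ and $S$ contains a negative number;}

\noindent(iii) \textit{the measurable case, when $1/\varphi$ is locally integrable on some half-line $[X,\infty)$.}

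\bigskip

We need two lemmas, both in the setting of the first sentence of the theorem. For $\varphi\in BSV$, Lemma 2(ii) is the Divergence Theorem of [BinO1].

\head{Lemma 2.} \textit{Suppose $\rho\geq0$.}

\noindent(i) \textit{There is $R>0$ such that every divergent sequence has a subsequence $x_n$ with $\eta_{x_n}(u)\to1+\rho u$ for quasi all $u>R$.}

\noindent(ii) \textit{If an $a$-pair exists, then $a'=1+\rho\,a(0)$.}

\pf (i) The $\circ_\rho$-semigroup generated by $S_+$ contains a half-line $(R_0,\infty)$. So for $v>R_0$ the map $A_v:t\mapsto v\circ_\rho t$ lies in $\Sigma$, and there is an $A_v$-pair $(x_n,y_n)$. By (\ref{rel}), $\eta_{x_n}(u)=a_n'\eta_{y_n}(a_n^{-1}u)$ with $a_n\to A_v$. By Lemma 1, along a subsequence this tends to
\[
(1+\rho v)(1+\rho A_v^{-1}u)=1+\rho u\qquad\text{for quasi all }u\in A_vS_+.
\]
Diagonalize over the rational $v>R_0$. By Theorem SP, transported by $\tau_\rho$, the corresponding sets $A_vS_+$ cover quasi all of a half-line $(R,\infty)$.

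(ii) Pass to a subsequence along which (i) holds for both members of the pair. Then (\ref{rel}) and Lemma 1 give $1+\rho\,a(t)=a'(1+\rho t)$ for quasi all large $t$. $\square$

\head{Definition.} Divergent sequences $(x_n,y_n)$ form a \textit{collapse} at $u\in\R$ if
\[
(y_n-x_n)/\varphi(x_n)\to u,\qquad\varphi(y_n)/\varphi(x_n)\to0.
\]

\head{Lemma 3.} \textit{If $\rho=0$ and there is no collapse, then $\varphi\in SN$.}

\pf Let $x_n,y_n$ be divergent with $(y_n-x_n)/\varphi(x_n)$ bounded, and let $c\in[0,\infty]$ be a limit point of $\varphi(y_n)/\varphi(x_n)$. If $c=0$, a subsequence is a collapse. If $c=\infty$, a subsequence of $(y_n,x_n)$ is a collapse at $0$. Otherwise $c=1$ by Lemma 2(ii). Hence $\varphi(y_n)/\varphi(x_n)\to1$.

It remains to see that $\varphi(x)=o(x)$, so that this applies to $y_n=x_n\cp t_n$ for any bounded $t_n$. If $\varphi(x_n)\geq\varepsilon x_n$ along a divergent sequence, take $y_n\leq x_n$ diverging so slowly that $\varphi(y_n)=o(x_n)$. This contradicts what was just proved. $\square$

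\pf[Proof of Theorem 3] For fixed $t_0\in S_+$, the \textit{Beck sequence} from $y$ is its orbit under $y\mapsto y\cp t_0$; the use of such sequences here goes back to [Blo].

\smallskip
(i) Put $r(x):=\varphi(x)/x$ and $\mu:=1+\rho t_0>1$. Along the Beck sequence $X_k$ from any large starting point $\varphi$ increases, so $X_k\to\infty$. Also
\[
\frac{\varphi(X_{k+1})-\varphi(X_k)}{X_{k+1}-X_k}=\frac{\eta_{X_k}(t_0)-1}{t_0}\to\rho,
\]
so $r(X_k)\to\rho$ by summation. Fix one such sequence.

Suppose $y_n\to\infty$ and $r(y_n)\to c\in(0,\infty)$. Let $x_n$ be the last $X_k\leq y_n$. We may assume that $(y_n-x_n)/\varphi(x_n)\to u\in[0,t_0]$. Then $y_n/x_n\to1+\rho u$, and so $\varphi(y_n)/\varphi(x_n)\to c(1+\rho u)/\rho$. By Lemma 2(ii), $c=\rho$. Thus the only possible limit points of $r$ at infinity are $0$, $\rho$ and $\infty$. Now
\[
r(y\cp t_0)=\frac{\eta_y(t_0)}{t_0+1/r(y)}.
\]
If $\infty$ were a limit point, $\mu/t_0=\rho+1/t_0$ would be another, which is impossible. The same formula gives $r(y\cp t_0)\leq2\mu r(y)$ for large $y$. So if $y$ is large and $r(y)<\rho/(4\mu)$, then the Beck sequence from $y$, along which $r\to\rho$, has a term with $r\in[\rho/(4\mu),\rho/2]$. Hence $0$ is not a limit point either. So $\varphi(x)\sim\rho x$, which implies $(SE)$.

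\smallskip
(ii) Here the additive semigroup generated by $S$ is $\R$, so $\Sigma$ contains all translations. Let $V$ be a bounded open interval in which $S$ is co-meagre. The Baire set
\[
E_y:=\{t\in V:\eta_y(t)<2\}
\]
is non-meagre for all large $y$, since along any divergent sequence these sets cover $S\cap V$.

By Lemma 3 it suffices to rule out a collapse $(x_n,y_n)$ at a point $u$. For any $v$, take a $T_{u-v}$-pair $(x_n,z_n)$; then $(z_n,y_n)$ is a collapse at $v$. So there is a collapse at every point. Let $v_j$ enumerate the rationals in $V$. For each $j$ we may choose $z(j)>j$ and $y(j)$ such that $E_{y(j)}$ is non-meagre and $a_j:=\alpha_{z(j)}^{-1}\alpha_{y(j)}$ satisfies
\[
|a_j(0)-v_j|<1/j,\qquad a_j'<1/j.
\]
By (\ref{rel}), $\eta_{z(j)}<2/j$ on $a_jE_{y(j)}$, and so q.e. on some non-empty open interval $O_j\subseteq a_jV$. All points of $O_j$ lie within $C/j$ of $v_j$, where $C$ depends only on $V$. So each open set $\bigcup_{j\geq k}O_j$ is dense in $V$. By Baire's Theorem (used as in Kingman [Kin]), quasi all $t\in V$ satisfy $\eta_{z(j)}(t)<2/j$ for infinitely many $j$. But $\eta_{z(j)}(t)\to1$ for $t\in S\cap V$, a contradiction.

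\smallskip
(iii) By (i) we may assume $\rho\leq0$. Write $|\cdot|$ for Lebesgue measure, and take $t_0\in S_+$ with $|S\cap(0,t_0)|>0$. By Fatou's Lemma there is $\kappa>0$ such that for all large $y$
\begin{equation}
|\{t\in(0,t_0):\eta_y(t)<2\}|\geq\kappa t_0,\qquad\eta_y(t_0)<2. \label{fat}
\end{equation}
Hence
\[
\int_y^{y\cp t_0}\frac{\mathrm dz}{\varphi(z)}=\int_0^{t_0}\frac{\mathrm dt}{\eta_y(t)}\geq\frac{\kappa t_0}2,
\]
and by local integrability the Beck sequence from any large $y$ diverges. If $\rho<0$ its steps would decrease geometrically, so $\rho=0$.

Suppose $(x_n,y_n)$ is a collapse at $u$. Put $M:=\max\{R,u\}+1$ and $\varepsilon:=\min\{1/4,1/(4t_0)\}$. By Lemma 2(ii), for large $n$ no point $y$ of $[y_n,x_n\cp(M+2)]$ has $\varphi(y)/\varphi(x_n)\in[\varepsilon,2\varepsilon]$. Along the Beck sequence from $y_n$ this ratio starts below $\varepsilon$ and at most doubles at each step. So it stays below $\varepsilon$ while the sequence crosses that interval, and the steps there are shorter than $\varphi(x_n)/4$.

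The steps contained in $[x_n\cp M,x_n\cp(M+2)]$ thus have total length at least $\varphi(x_n)$. By (\ref{fat}), on a proportion at least $\kappa$ of each of them $\varphi<2\varepsilon\varphi(x_n)\leq\varphi(x_n)/2$. So for all large $n$
\[
|\{t\in[M,M+2]:\eta_{x_n}(t)<1/2\}|\geq\kappa,
\]
contradicting Lemma 2(i). Now apply Lemma 3. $\square$

\bigskip

We can now state the dichotomy with nothing assumed about the form of $\eta$ or the mode of convergence.

\head{Theorem 4 (Dichotomy Theorem).} \textit{Let $\varphi$ be Baire/measurable and satisfy $(P_S)$, with $S\cap(-\infty,0)$ and $S\cap(0,\infty)$ non-negligible. Then $\eta(t)=1+\rho t$ on $S$ for some $\rho\geq0$, and exactly one of the following holds:}

\noindent(i) \textit{$\varphi\in SE$, so that Theorem 1 applies, with locally uniform limits;}

\noindent(ii) \textit{we are in the measurable case, $\rho=0$, and $1/\varphi$ is not locally integrable on any half-line $[X,\infty)$.}

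\pf By Theorems 2 and 3, $\eta$ has the stated form and one of the alternatives holds. If $\varphi\in SE$, then every large $x$ has a neighbourhood on which $\varphi>\varphi(x)/2$, so (ii) fails. $\square$

\head{Corollary 1 (Bloom's theorem without continuity).} \textit{Every Baire function in $BSV$, and so every Borel one, is self-neglecting. A measurable $\varphi\in BSV$ is self-neglecting iff $1/\varphi$ is locally integrable on some half-line; in particular it is so if $\liminf\varphi(x)>0$.}

\head{Remarks.} 1. Neither side of the origin can be omitted in Theorem 4. The function equal to $(n+1-x)/n$ on $[n,n+1)$ has $\eta_x(t)\to1$ for all $t\geq0$. That equal to $(x-n)/n$ on $(n,n+1]$ has $\eta_x(t)\to1$ for all $t\leq0$. Both are Borel, and neither is locally bounded away from $0$ on a half-line.

\noindent2. For the one-sided hypothesis $S=\R_+$, Theorems 2(b) and 3 still give $\varphi\in SE$ for Baire/measurable $\varphi$ whenever $\eta\not\equiv1$. They also do so for measurable $\varphi$ with $1/\varphi$ locally integrable, the setting of [BinO2, Th. 1].

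\section{Trees, algebraic independence}

It remains to show that alternative (ii) of Theorem 4 occurs. We will build a Borel function $\psi$ which is very small on a sparse sequence of intervals $I_n$ and close to $1$ elsewhere. It will fail to be Beurling slowly varying only at those $t$ for which $x\mapsto x+t\psi(x)$ jumps into $I_n$ from outside for infinitely many $n$. In this section we arrange that such $t$ are generic in an algebraic sense. In \S7 this lets us repair all of them at once, by altering $\psi$ on a null set.

Let $\Omega\subseteq\R$ be open and $\beta>0$ continuous on $\Omega$. Let $\mathcal X(\Omega,\beta)$ be the space of Borel $f:\Omega\to\R_+$ with $\log(f/\beta)$ bounded, with metric
\[
d(f,g):=\sup\nolimits_\Omega|\log(f/g)|.
\]
`Small' changes of $f$ refer to this metric.

Our tool is \textit{rounding}, a form of the Venetian-blind construction (cf. [Fal]). Let $f$ be bounded and bounded away from $0$ on a bounded Borel set $J$, and let $F_0$ be finite. If $c\neq0$, an arbitrarily small change of $f$ on $J$ makes $x+cf(x)$ take only finitely many values on $J$, none in $F_0$. To see this, approximate $x+cf(x)$ uniformly by a Borel function $q$ with finitely many values, none in $F_0$, and replace $f(x)$ by $(q(x)-x)/c$. If instead $c$ is at positive distance from $J$, the same can be done for $(c-x)/f(x)$: approximate it by such a $q$, and replace $f(x)$ by $(c-x)/q(x)$.

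\head{Definitions.} An $f$\textit{-tree} with \textit{root} $u_0$ consists of reals $u_0,\dots,u_\ell$ (not assumed distinct) and \textit{distinct} base points $x_1,\dots,x_\ell\in\Omega$ such that for each $i\geq1$, for some $p(i)<i$, one of the following holds:
\begin{align}
u_i&=x_i+u_{p(i)}f(x_i),\quad\text{with }u_{p(i)}\neq0, \tag{$+$}\\
u_{p(i)}&=x_i+u_if(x_i),\quad\text{with }u_i\neq0. \tag{$-$}
\end{align}
A \textit{pattern} specifies $\ell$, the indices $p(i)$, the sign of each step, pairwise disjoint compact rational intervals $J_1,\dots,J_\ell$, a positive integer $k$, and a non-zero polynomial $\Phi\in\mathbb Z[X_1,\dots,X_\ell]$. There are countably many patterns. A tree \textit{realizes} the pattern if it has these indices and signs, $x_i\in J_i$ for all $i$, the numbers required to be non-zero in $(\pm)$ have modulus at least $1/k$, and $\Phi(u_1,\dots,u_\ell)=0$.

Fix a pattern. For $v=(v_0,\dots,v_m)$ with $m\leq\ell$, call $f$ $v$\textit{-safe} if there is $\varepsilon>0$ such that, whenever $d(f,g)<\varepsilon$, no $g$-tree realizing the pattern has $|u_i-v_i|<\varepsilon$ for all $i\leq m$. The $v$-safe functions form an open set.

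The next lemma is in the spirit of the category constructions of K\"orner [K\"or] and Mycielski [Myc].

\head{Lemma 4.} \textit{For a pattern with all $J_i\subseteq\Omega$, and any $t\in\R$, the $(t)$-safe functions are dense in $\mathcal X(\Omega,\beta)$.}

\pf Call $v=(v_0,\dots,v_m)$ \textit{admissible} if $\Phi(v_1,\dots,v_m,X_{m+1},\dots,X_\ell)$ is not the zero polynomial. We prove by downward induction on $m$ that, for admissible $v$, any $f$ can be made $v$-safe by an arbitrarily small change on $J_{m+1}\cup\dots\cup J_\ell$. The case $m=0$ is the lemma. For $m=\ell$ every $f$ is $v$-safe, by continuity of $\Phi$.

Let $m<\ell$, $i:=m+1$ and $c:=v_{p(i)}$. The set $F_0$ of reals $z$ with $(v,z)$ inadmissible is finite. On the compact set $J_i$, $f$ is bounded and bounded away from $0$.

If step $i$ has sign $(+)$ and $c=0$, then $f$ is already $v$-safe, with $\varepsilon=1/k$. If the sign is $(+)$ and $c\neq0$, round on $J_i$ so that $x+cf(x)$ takes its values in a finite set $F$ disjoint from $F_0$. If the sign is $(-)$, round on
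\[
J':=\{x\in J_i:|c-x|/f(x)\geq1/(2k)\}
\]
so that on $J'$ the function $(c-x)/f(x)$ takes its values in such a set $F$.

Now treat the points $z\in F$ in turn. By the inductive hypothesis, a change on $J_{m+2}\cup\dots\cup J_\ell$ makes the function $(v,z)$-safe. By openness we may take it so small that the safety already gained is kept. These changes leave $J_i$ untouched. We reach a function $f^*$, as near to $f$ as we wish, which is $(v,z)$-safe for all $z\in F$ with a common constant $\varepsilon_0$.

Suppose that $d(f^*,g)<\varepsilon\leq\varepsilon_0$, and that a $g$-tree realizing the pattern has $|u_j-v_j|<\varepsilon$ for $j\leq m$. According to the sign, $u_i$ differs from $x_i+cf^*(x_i)$ or from $(c-x_i)/f^*(x_i)$ by $O(\varepsilon)$, uniformly in $x_i\in J_i$. In the second case, for small $\varepsilon$, the condition $|u_i|\geq1/k$ forces $x_i\in J'$. So for small $\varepsilon$ we have $|u_i-z|<\varepsilon_0$ for some $z\in F$, contradicting $(v,z)$-safety. Thus $f^*$ is $v$-safe. $\square$

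\bigskip

Put $c_n:=10^n$ for $n\geq1$. For numbers $\delta_n\in(0,1/(8n)]$, to be chosen, put
\[
I_n:=(c_n-\delta_n,c_n+\delta_n),\qquad W_n:=\{x:1/(4n)<|x-c_n|<4n\}.
\]
These open sets are pairwise disjoint. Put $I:=\bigcup_nI_n$, $W:=\bigcup_nW_n$, and
\[
\beta(x):=\mathrm{dist}(x,\partial I_n)/n\quad(x\in I_n),\qquad\beta(x):=1\quad(x\notin I).
\]

\head{Proposition 2.} \textit{There are $\delta_n$ and a Borel function $\psi:\R_+\to\R_+$ such that, with}
\[
L:=\{t:\text{for infinitely many $n$ there is $x\in W_n$ with }x+t\psi(x)\in I_n\},
\]
\noindent(a) \textit{$\psi=1$ off $W\cup I$, and $|\log(\psi/\beta)|\leq1/(2n)$ on $W_n\cup I_n$;}

\noindent(b) \textit{the set $\{x+t\psi(x):x\in W,\ t\in L\}$ is null;}

\noindent(c) \textit{in every $\psi$-tree with root in $L$ and base points in $W\cup I$, the numbers $u_1,\dots,u_\ell$ are algebraically independent over $\mathbb Q$.}

\pf Enumerate the patterns. Put $\Omega_n:=\bigcup_{m\leq n}(W_m\cup I_m)$, and let $d_n$ be the metric of $\mathcal X_n:=\mathcal X(\Omega_n,\beta)$. Starting from $\Omega_0=\emptyset$ and $r_0=1$, at stage $n$ we define $\delta_n$, a function $\psi_n\in\mathcal X_n$ and a tolerance $r_n>0$, in three steps.

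\smallskip
\textit{On $W_n$.} By rounding the constant $1$, define $\psi_n$ on $W_n$ so that $|\log\psi_n|\leq1/(4n)$ and $(c_n-x)/\psi_n(x)$ takes its values in a finite set $D_n$, with $0\notin D_n$.

\smallskip
\textit{On $\Omega_{n-1}$.} We choose $\psi_n$ here with $d_{n-1}(\psi_n,\psi_{n-1})<r_{n-1}/2$, together with $\varepsilon_n>0$, so that the following hold. Let $U_n$ be the open $\varepsilon_n$-neighbourhood of $D_n$. Then for every $g$ with $d_{n-1}(g,\psi_n)<\varepsilon_n$:

\noindent(1$_n$) no $g$-tree with root in $U_n$ realizes one of those among the first $n$ patterns whose intervals lie in $\Omega_{n-1}$;

\noindent(2$_n$) $\{x+tg(x):x\in W_1\cup\dots\cup W_{n-1},\ t\in U_n\}$ has outer measure less than $2^{-n}$.

To justify this choice, for $t\in D_n$ call $f\in\mathcal X_{n-1}$ $t$\textit{-thin} if, for some $\varepsilon>0$ and all $g$ with $d_{n-1}(f,g)<\varepsilon$, the set
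\[
\{x+sg(x):x\in W_1\cup\dots\cup W_{n-1},\ |s-t|<\varepsilon\}
\]
has outer measure less than $2^{-n}/\#D_n$. This is an open condition. It holds when $x+tf(x)$ takes finitely many values on $W_1\cup\dots\cup W_{n-1}$, so by rounding it is dense. By Lemma 4, $(t)$-safety for each pattern in (1$_n$) is also open and dense. As $t$ runs over $D_n$ we obtain finitely many dense open sets, and we take $\psi_n$ in their intersection.

\smallskip
\textit{On $I_n$.} Choose $\delta_n\leq1/(8n)$ and $r_n<\min\{\varepsilon_n,r_{n-1}/2,1/(4n)\}$ so small that
\begin{equation}
(z-x)/\lambda\in U_n\quad\text{whenever }x\in W_n,\ z\in I_n,\ |\log(\lambda/\psi_n(x))|\leq r_n. \label{hit}
\end{equation}
This is possible since $(c_n-x)/\psi_n(x)\in D_n$. Put $\psi_n:=\beta$ on $I_n$.

\smallskip
The $\psi_n$ converge on $W\cup I$ to a Borel function $\psi$, with
\[
d_n(\psi,\psi_n)\leq\sum\nolimits_{m\geq n}r_m/2\leq r_n.
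\]
Extend it by $1$. Then (a) holds, and $g=\psi$ satisfies (1$_n$) and (2$_n$) for all $n$. By (\ref{hit}) each $t\in L$ lies in infinitely many $U_n$. So (b) follows from (2$_n$) and the Borel-Cantelli Lemma.

Finally, a tree violating (c) has distinct base points in the open set $W\cup I$, so it realizes some pattern with intervals in $W\cup I$. That pattern is covered by (1$_n$) for all large $n$. So the root lies in only finitely many $U_n$, a contradiction. $\square$

\section{Failure of category-measure duality}

\noindent\textbf{Theorem 5.} \textit{There is a bounded Lebesgue measurable $\varphi:\R_+\to\R_+$ such that}
\[
\varphi(x+t\varphi(x))/\varphi(x)\to1\qquad\text{\textit{for every} }t\in\R,
\]
\textit{but which is not self-neglecting, nor equal almost everywhere to a self-neglecting function.}

\bigskip

Take $\psi$ and $L$ from Prop. 2, and note that $0\notin L$. The natural repair is to raise $\psi$ to $1$ at the points of $I_n$ reached from $W_n$ with a parameter $t\in L$. But such a point may also be reached from within $I_n$, with a parameter $s$, and then the repair for $t$ does damage at $s$. We record these conflicts in a bipartite graph $\Gamma$, whose two sides are disjoint copies of $L$ and of $\R\setminus\{0\}$. Join $t\in L$ to $s\neq0$ by an edge with \textit{label} $n$ (an $n$\textit{-edge}) if
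\[
x+t\psi(x)=y+s\psi(y)\qquad\text{for some }x\in W_n,\ y\in I_n.
\]

\head{Lemma 5.} (i) \textit{Two vertices of $\Gamma$ are joined with at most one label.}

\noindent(ii) \textit{For vertices $w,w'$ and labels $m\neq n$, only finitely many vertices are joined to $w$ by an $m$-edge and to $w'$ by an $n$-edge.}

\pf (i) An edge leads from $t$ to $s$ by a step $(+)$ followed by a step $(-)$. Two labels would give a $\psi$-tree with root $t$, four distinct base points, and $u_2=u_4=s$. This contradicts Prop. 2(c).

(ii) Suppose there are distinct such vertices $v^j$, $j=0,1,2,\dots$. Each gives a path of four steps, of signs $+,-,+,-$, through numbers
\[
u_0^j=w,\quad u_1^j,\quad u_2^j=v^j,\quad u_3^j,\quad u_4^j=w'.
\]
The base points $x_1^j,\dots,x_4^j$ lie respectively in $W_m,I_m,I_n,W_n$, or respectively in $I_m,W_m,W_n,I_n$, according to the side containing $w$. Step $i$ obtains $u_i^j$ from $u_{i-1}^j$ by an affine bijection determined by $i$ and $x_i^j$. Passing to a subsequence, we may assume that each step $i$ is either \textit{fixed} ($x_i^j$ is independent of $j$) or \textit{moving} (the $x_i^j$ are distinct).

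As the $v^j$ are distinct, at least one of steps $1,2$ is moving, and so is at least one of steps $3,4$. Let the moving steps among $1,2$ be $p,\dots,a$, and those among $3,4$ be $b+1,\dots,q$. Then $u_{p-1}^j$ and $u_q^j$ are independent of $j$. Steps $a+1,\dots,b$ are fixed, so
\begin{equation}
u_b^j=A(u_a^j)\qquad\text{for all }j, \label{col}
\end{equation}
for a single affine map $A$ (the identity if $a=b=2$).

Build a $\psi$-tree as follows. Begin with path $0$, rooted at whichever of $w$, $v^0$ is on the side $L$. For $j=1,2,3$, attach at $u_{p-1}^0$ the steps $p,\dots,a$ of path $j$, and attach at $u_q^0$ the steps $q,\dots,b+1$ of path $j$, traversed backwards. All the base points are distinct: those of different steps lie in disjoint sets, and only moving steps are used more than once.

The six attached branches end at six different positions of the tree, none of them the root, with values $u_a^j,u_b^j$ ($j=1,2,3$). By Prop. 2(c) these six values are algebraically independent. But by (\ref{col}) the determinant with rows $(1,u_a^j,u_b^j)$ vanishes, a contradiction. $\square$

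\bigskip

The next lemma decides, for each conflict, which of the two parameters gives way. Its proof adapts the closure argument of Erd\H{o}s and Hajnal for colouring numbers [ErdH].

\head{Lemma 6.} \textit{There is an integer-valued function $k$ on the vertices of $\Gamma$ such that every $n$-edge has an end $v$ with $k(v)>n$.}

\pf We show, by induction on its cardinality $\kappa$, that any set $V$ of vertices can be well-ordered so that the edges from each vertex to its predecessors carry only finitely many labels. For countable $V$ any enumeration will do, by Lemma 5(i).

Let $\kappa$ be uncountable. Call $M\subseteq V$ \textit{closed} if it contains every vertex of $V$ that is joined to $M$ by two edges with different labels. By Lemma 5(ii), the closure of a set $M$ has cardinality at most $\max\{\#M,\aleph_0\}$. Enumerate $V=\{v_\xi:\xi<\kappa\}$, and let $V_\xi$ be the closure of $\{v_\zeta:\zeta<\xi\}$. These sets increase from $V_0=\emptyset$, are continuous at limit ordinals, and have cardinality less than $\kappa$. So the blocks $V_{\xi+1}\setminus V_\xi$ partition $V$. Well-order each block by the inductive hypothesis, and arrange the blocks in order of $\xi$. The edges from a vertex of $V_{\xi+1}\setminus V_\xi$ to the closed set $V_\xi$ carry at most one label, so this ordering is as required.

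Apply this to the set of all vertices, and take $k(v)$ greater than every label on an edge from $v$ to a predecessor. $\square$

\pf[Proof of Theorem 5] Write $k_1$ and $k_2$ for the restrictions of $k$ to the sides $L$ and $\R\setminus\{0\}$. Put
\[
Z_n:=I_n\cap\{x+t\psi(x):x\in W_n,\ t\in L,\ k_1(t)\leq n\},\qquad B_n:=I_n\setminus Z_n,
\]
and $B:=\bigcup_nB_n$. Define
\[
\varphi:=1\quad\text{on }\bigcup\nolimits_nZ_n,\qquad\varphi:=\psi\quad\text{elsewhere.}
\]
By Prop. 2(b) each $Z_n$ is null, so $\varphi$ is measurable. By Prop. 2(a), $\varphi<2$ everywhere, $\varphi>1/2$ off $B$, and $\varphi(x)\to1$ as $x\to\infty$ off $B$.

Fix $t\neq0$. For all large $n$ we have $1/n\leq|t|<n/2$ and $k_2(t)\leq n$, and also
\begin{equation}
\text{either $t\in L$ and $k_1(t)\leq n$, or $x+t\psi(x)\notin I_n$ for all $x\in W_n$.} \label{alt}
\end{equation}
We claim that for such $n$
\begin{equation}
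x\in B_n\iff x\cp t\in B_n. \label{inv}
\end{equation}

Let $x\in B_n$. Then $|t|\varphi(x)<2|t|\beta(x)<\mathrm{dist}(x,\partial I_n)$, so $x\cp t=x+t\psi(x)$ lies in $I_n$. If it lay in $Z_n$, an $n$-edge would join some $t'\in L$ with $k_1(t')\leq n$ to the vertex $t$ of the other side. As $k_2(t)\leq n$, this contradicts Lemma 6. So $x\cp t\in B_n$.

Conversely, let $x\cp t\in B_n$ and suppose $x\notin B_n$. As $\varphi<2$, we have $|x-c_n|<n+\delta_n<4n$. So $x\notin B$, whence $\varphi(x)>1/2$ and
\[
|x-c_n|>1/(2n)-\delta_n>1/(4n).
\]
Thus $x\in W_n$, and $\varphi(x)=\psi(x)$. The first alternative in (\ref{alt}) must then hold, so $x\cp t\in Z_n$. This contradiction proves (\ref{inv}).

So for large $x$, either $x$ and $x\cp t$ both lie off $B$, or both lie in the same $B_n$. In the first case both values of $\varphi$ tend to $1$. In the second case
\[
|\beta(x\cp t)-\beta(x)|\leq|t|\varphi(x)/n\leq2|t|\beta(x)/n,
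\]
while $|\log(\varphi/\beta)|\leq1/(2n)$ at both points. Hence $\eta_x(t)\to1$. The case $t=0$ is trivial.

To see that uniformity fails, take $x_n:=c_n-1$ and any $y_n\in B_n$; the set $B_n$ is non-empty as $Z_n$ is null. Then $t_n:=(y_n-x_n)/\varphi(x_n)\to1$, but $\eta_{x_n}(t_n)\to0$. Finally, $1/\varphi$ is not integrable on any $I_n$. So no function equal to $\varphi$ almost everywhere is locally bounded away from $0$ on a half-line, as a self-neglecting function must be. $\square$

\head{Remarks.} 1. Theorem 1 applies to this $\varphi$, although Theorem BO does not. Taking $h=\log\varphi$ and $w\equiv1$ shows that in the measurable case the limits in Theorem 1 need not be locally uniform.

\noindent2. By Corollary 1, no function as in Theorem 5 has the Baire property. The proof of Theorem 3(ii) needs only the Axiom of Dependent Choices, DC. By Shelah [She], if ZF is consistent then so is ZF $+$ DC $+$ `every set of reals has the Baire property'. So Theorem 5 cannot be proved in ZF $+$ DC, and some further appeal to choice, such as that in Lemma 6, is unavoidable.

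\bigskip

\begin{center}
\textbf{References}
\end{center}

\noindent[Bin] N. H. Bingham, Tauberian Korevaar, arXiv:2206.04515.

\noindent[BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, \textsl{Regular variation}, 2nd ed., Cambridge University Press, 1989.

\noindent[BinO1] N. H. Bingham and A. J. Ostaszewski, Beurling slow and regular variation, \textsl{Trans. London Math. Soc.} \textbf{1} (2014), 29--56; arXiv:1301.5894 and 1307.5305.

\noindent[BinO2] N. H. Bingham and A. J. Ostaszewski, Beurling moving averages and approximate homomorphisms, \textsl{Indag. Math.} \textbf{27} (2016), 601--633; arXiv:1407.4093.

\noindent[BinO3] N. H. Bingham and A. J. Ostaszewski, General regular variation, Popa groups and quantifier weakening, \textsl{J. Math. Anal. Appl.} \textbf{483} (2020), 123610.

\noindent[BinO4] N. H. Bingham and A. J. Ostaszewski, Sequential regular variation: extensions of Kendall's theorem, \textsl{Quart. J. Math.} \textbf{71} (2020), 1171--1200.

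\noindent[Blo] S. Bloom, A characterization of B-slowly varying functions, \textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.

\noindent[ErdH] P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, \textsl{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 61--99.

\noindent[Fal] K. J. Falconer, Sets with prescribed projections and Nikodym sets, \textsl{Proc. London Math. Soc.} (3) \textbf{53} (1986), 48--64.

\noindent[FraHOR] J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, On the Assouad dimension of self-similar sets with overlaps, \textsl{Adv. Math.} \textbf{273} (2015), 188--214.

\noindent[Kin] J. F. C. Kingman, Ergodic properties of continuous-time Markov processes and their discrete skeletons, \textsl{Proc. London Math. Soc.} (3) \textbf{13} (1963), 593--604.

\noindent[Kor] J. Korevaar, \textsl{Tauberian theory: A century of developments}, Grundl. math. Wiss. \textbf{329}, Springer, 2004.

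\noindent[K\"or] T. W. K\"orner, Besicovitch via Baire, \textsl{Studia Math.} \textbf{158} (2003), 65--78.

\noindent[Myc] J. Mycielski, Independent sets in topological algebras, \textsl{Fund. Math.} \textbf{55} (1964), 139--147.

\noindent[Ost] A. J. Ostaszewski, Beurling regular variation, Bloom dichotomy, and the Go\l\c{a}b-Schinzel functional equation, \textsl{Aequationes Math.} \textbf{89} (2015), 725--744.

\noindent[She] S. Shelah, Can you take Solovay's inaccessible away?, \textsl{Israel J. Math.} \textbf{48} (1984), 1--47.

\end{document}
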